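\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\mm}{\mathbf m}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\def\phi{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Medium and source from a posteriori point measurements]{Determination of an unknown medium and an arbitrary source from a posteriori point measurements for fractional diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

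\begin{document}

\begin{abstract}
An unknown source acts for a finite time in an unknown cavity which opens into a known non-resonant cone. The solution of a time-fractional or classical diffusion equation is recorded later, at two points of the cone, during an arbitrarily short time. We prove that any non-zero record determines the order of the equation, the shape of the cavity and the weight coefficient. If the order is irrational, every non-zero source produces a non-zero record and is itself determined as a function of space and time. A countable set of irrational orders is excluded, but no generic or structural condition is imposed on the medium or on the source. In the same geometry we obtain the joint determination of sound speed and initial pressure for the wave equation. When the cone contains a known weakly absorbing shell, one point determines all the coefficients up to gauge.
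\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement}
Let $d\ge2$ and write $x=r\theta$ with $r=|x|$. Let $Y$ be a connected Lipschitz open subset of $\mathbb S^{d-1}$, or the whole sphere, and let $0\le V\in C^\infty(\mathbb S^{d-1})$. Denote by $\mu_1\le\mu_2\le\cdots$ the Dirichlet eigenvalues of $-\Delta_Y+V$, and by $\phi_n$ associated real orthonormal eigenfunctions. We assume that $\mu_1>0$ and we put
$$\nu_n=\sqrt{\mu_n+(d-2)^2/4},\quad n\in\N:=\{1,2,\dots\}.$$
The pair $(Y,V)$ is known and \emph{non-resonant}, which means that, for some $C>0$,
\begin{equation}\label{NR}
1,\nu_1,\nu_2,\dots\text{ are linearly independent over }\Q,\qquad \operatorname{dist}(\nu_n,\mathbb Z)\ge C^{-1}e^{-C\nu_n}.
\end{equation}
For instance, almost every rectangular horn in $\R^3$ is non-resonant with $V=0$ (Proposition \ref{p1}).

A \emph{medium} consists of the following objects:
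\begin{itemize}
\item a connected open set $\Omega\subset\R^d$ equal to the interior of its closure;
\item a symmetric positive definite matrix $a\in C^\infty(\R^d;\R^{d\times d})$ and a potential $0\le q\in L^\infty(\R^d)$;
\item a weight $\rho\in C^\infty(\Omega)$ lying between two positive constants.
\end{itemize}
We require that, for some $R\in(0,1)$,
\begin{equation}\label{end}
\Omega\cap\{r>R\}=\{r>R,\ \theta\in Y\},\quad\text{and on this set } a=I,\ \rho=1,\ q=r^{-2}V(\theta).
\end{equation}
We call $\Omega_0=\Omega\cap\{r<1\}$ the cavity and $\cC=\Omega\cap\{r>1\}$ the outlet. With $\cA=-\operatorname{div}(a\nabla\cdot)+q$, we consider
\begin{equation}\label{eq1}
\begin{cases}
\rho\partial_t^\alpha u+\cA u=F(x,t)&\text{in }\Omega\times(0,T),\\
u=0&\text{on }\partial\Omega\times(0,T),\\
u=0&\text{in }\Omega\times\{0\}.
\end{cases}
\end{equation}
Here $\partial_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,1]$, and $\alpha=1$ gives the heat equation. The order is always assumed to satisfy
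\begin{equation}\label{order}
\alpha\in\Q\quad\text{or}\quad\alpha\notin\K:=\Q(\nu_1,\nu_2,\dots),
\end{equation}
which excludes countably many irrational numbers. A \emph{source} is any real $F\in L^1(0,T;L^2(\Omega))$ which vanishes outside $\Omega_0\times(0,T-\delta)$, where $\delta\in(0,T)$ is fixed. A medium, an order and a source form a \emph{system}.

Fix $\epsilon\in(0,\delta)$ and $r_0>1$. The \emph{signal} at a point $x_0=r_0\theta_0\in\cC$ is the function $u(x_0,\cdot)|_{(T-\epsilon,T)}$. We call $x_0$ a \emph{sensor} if $\phi_n(\theta_0)\ne0$ for all $n$. Two sensors $r_0\theta_1$, $r_0\theta_2$ are \emph{independent} if
\begin{equation}\label{indep}
|\phi_n(\theta_1)\phi_m(\theta_2)|\ne|\phi_m(\theta_1)\phi_n(\theta_2)|,\quad n\ne m.
\end{equation}
Almost every pair of directions gives independent sensors. Indeed, the $\mu_n$ are distinct by \eqref{NR}, and the Laplacian of $c\phi_n+c'\phi_m$ vanishes almost everywhere on the zero set of this function. Up to a null set, this zero set is therefore contained in a nodal set, and so it is null.

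We study three problems.

\noindent(IP1) From one signal, determine $\alpha$ when nothing else is known, and determine $F$ when the medium is known.

\noindent(IP2) Given $a$ and $q$, determine $\alpha$, $\Omega$, $\rho$ and $F$ from one or two signals.

\noindent(IP3) Given $\Omega$, determine $\alpha$, $a$, $q$, $\rho$ and $F$, up to gauge, from one signal.

\subsection{Motivations}
Janno and Kian \cite{JK} motivate a posteriori data by accidental releases, where monitoring begins only when the event is over. In such a situation the observer has no control on the source, has few sensors, and usually does not know the medium either. The main question is then whether one record can separate the source from the medium. Since nothing can be checked about the source, an answer should hold for every source. The same question is central in photoacoustic tomography, where $\rho^{-1/2}$ is the sound speed.

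In a bounded domain the answer is negative. Let $\phi$ be the first Dirichlet eigenfunction of $-\Delta$, with eigenvalue $\lambda_1$. Let $\tilde\phi$ be a small smooth compactly supported perturbation of $\phi$, and put $\tilde\rho=-\Delta\tilde\phi/(\lambda_1\tilde\phi)$. The weights $1$ and $\tilde\rho$, with the sources $\sigma(t)\phi$ and $\sigma(t)\tilde\rho\tilde\phi$, give solutions which coincide wherever $\phi=\tilde\phi$. We show that the answer becomes positive once the domain has a non-resonant outlet.

\subsection{Known results}
The use of the memory of fractional derivatives for late data goes back to Kinash and Janno \cite{KJ}. In a known bounded medium, Janno and Kian \cite{JK} determined either factor of a source $\sigma(t)f(x)$ from a posteriori flux data, and the whole product when $\alpha$ is irrational. See also Yamamoto \cite{Y}. Janno \cite{J} then treated general sources $F(x,t)$, for irrational $\alpha$ and data on an open part of the boundary. Cheng, Jin, Kian and Li \cite{CJKL} reduced the data to two points, for separated sources and the Laplacian of the disc. In these works the medium is given. Coefficients, obstacles and sources are recovered together in \cite{K}, by means of a specially designed boundary input.

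The joint recovery of a medium and of an uncontrolled excitation has mostly been studied for classical equations. One-dimensional results are proved in \cite{F,FKi}. In higher dimensions, the results known to us use data on a hypersurface or on an open set, and they restrict the unknowns. One group of works assumes monotonicity, a product or piecewise constant structure, or a relation between coefficient and source \cite{CJLTZ,KL,KU,KM,LU,M}. Feizmohammadi and Krupchyk \cite{FK} instead impose generic spectral conditions on the operator and the initial state, together with geometric conditions on the observation set.

\subsection{Main results}
Objects attached to two systems carry an index $j=1,2$. The answer to (IP1) is the following.

\begin{theorem}\label{t1}
Let $x_0$ be a sensor.
\begin{enumerate}
\item[(i)] If the signal of a system at $x_0$ is zero, then $u=0$ in $\cC\times(0,T)$. If moreover $\alpha$ is irrational, then $F=0$.
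\item[(ii)] If two systems have the same non-zero signal at $x_0$, then $\alpha_1=\alpha_2$.
\end{enumerate}
\end{theorem}

By (i), a system has a non-zero signal either at all sensors or at none. In the first case we say that it \emph{radiates}. For irrational $\alpha$ this only means that $F\ne0$. Our main result solves (IP2).

\begin{theorem}\label{t2}
Consider two systems with $a_1=a_2$ and $q_1=q_2$, the first of which radiates. If their signals coincide at two independent sensors, then
$$\alpha_1=\alpha_2,\qquad\Omega_1=\Omega_2,\qquad\rho_1=\rho_2,$$
and $F_1=F_2$ if the order is irrational. One sensor $r_0\theta$ is enough for this conclusion when $\theta$ lies outside a null set which does not depend on the second system.
\end{theorem}

\begin{cor}\label{c1}
Consider two media with the same $a$ and the same smooth $q$. Let $f_j\in C_c^\infty(\Omega_j\cap\{r<1\})$ be real, with $f_1\ne0$. Let $u_j$ solve $\rho_j\partial_t^2u_j+\cA u_j=0$ in $\Omega_j$, with Dirichlet boundary condition and initial data $(f_j,0)$. If $u_1=u_2$ at two independent sensors for all $t>0$, then $\Omega_1=\Omega_2$, $\rho_1=\rho_2$ and $f_1=f_2$.
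\end{cor}

For (IP3) we place a known absorbing shell in the cone. A medium has a \emph{mixing shell} if, for some $R_0\in(0,R)$, condition \eqref{end} holds on $\{r>R_0\}$, except that $q=r^{-2}V(\theta)+\omega(\theta)$ for $R_0<r<R$, where
\begin{equation}\label{mix}
0\le\omega\in L^\infty(Y),\qquad\int_Y\omega\phi_1\phi_n\,d\theta\ne0,\quad n\in\N.
\end{equation}
By Baire's theorem, there are arbitrarily small functions $\omega$ of this kind.

\begin{theorem}\label{t3}
Consider two systems in the same domain $\Omega$, with the same mixing shell. Let $D$ be a smooth connected open set such that $\overline D\subset\Omega\cap\{r<R_0\}$ and $\Omega\setminus\overline D$ is connected. Assume that $q_1,q_2$ are smooth on $\overline D$, and that $(a_1,q_1,\rho_1)=(a_2,q_2,\rho_2)$ outside a compact subset of $D$.

If the systems have the same non-zero signal at one sensor, then $\alpha_1=\alpha_2$, and there are a diffeomorphism $\Psi$ of $\Omega$ and a smooth function $\gamma>0$, equal to the identity and to $1$ outside $D$, such that
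$$\rho_1^{-1}\cA_1\,\mathcal U=\mathcal U\,\rho_2^{-1}\cA_2,\qquad\text{where }\ \mathcal Uv=\gamma\,(v\circ\Psi).$$
If the order is irrational, then also $\rho_1^{-1}F_1=\mathcal U(\rho_2^{-1}F_2)$.
\end{theorem}

The next statement provides non-resonant outlets in every dimension.

\begin{prop}\label{p1}
\begin{enumerate}
\item[(i)] Let $d=3$, $V=0$, and let $Y$ be the set of points with latitude in $(0,\ell)$ and longitude in $(0,\beta)$. For all but countably many $\ell\in(0,\pi/2)$, condition \eqref{NR} holds for almost every $\beta\in(0,2\pi)$.
\item[(ii)] If $V\ge0$ and $-\Delta_Y+V$ has simple spectrum, then $(Y,V+c)$ is non-resonant for almost every $c>0$.
\end{enumerate}
\end{prop}

The spectrum is simple for generic potentials on the sphere \cite{A}. Hence (ii) covers $\R^d$ and exterior domains, with a known and arbitrarily small potential $r^{-2}V(\theta)$ at infinity.

We know of no earlier published result, in dimension $d\ge2$, in which an arbitrary smooth coefficient is determined by a passive measurement of an arbitrary radiating source. In Theorem \ref{t2} the cavity may have any topology and a rough boundary, and no convexity, non-trapping, sign or smallness condition is needed. The source may excite only one mode of the outlet. Compared with \cite{CJKL,J,JK}, the order, the domain and the weight are unknown, and their determination includes the heat equation.

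Two of the restrictions cannot be dropped. First, the source is not determined when $\alpha=k/l$ is rational. For smooth $q$ and $0\ne v\in C_c^\infty(\Omega_0\times(0,T-\delta))$, the source $\rho(\partial_t^k-(-\rho^{-1}\cA)^l)v$ produces the solution $\sum_{i=0}^{l-1}(\partial_t^\alpha)^{l-1-i}(-\rho^{-1}\cA)^iv$, which vanishes in $\cC$. Second, Theorem \ref{t3} is false without the shell. In an exact cone of $\R^3$ with $\cA=-\Delta$ and $\rho=1$, the solution generated by $\sigma(t)f(r)\phi_1(\theta)$ is unchanged if $a=I$ is replaced by $I+X\otimes X$, where $X\neq0$ is a compactly supported vector field tangent to the level sets of $r$ and $\phi_1$. This is not a change of gauge, since it decreases the Riemannian volume. We also stress that \eqref{NR} fails for circular cones and for $\R^d$ when $V=0$. We make no claim in these cases, and we do not address stability.

The proof of Theorem \ref{t2} has three parts. First, we show that the powers $p^{\alpha\nu_n}$ in the Laplace transform of the signal can be treated as independent variables. This develops the analysis of the branch point in \cite{JK}, and the idea of \cite{J} that irrationality creates a new variable. Convergent expansions of resolvents on conic ends, under a Diophantine condition, are due to M\"uller and Strohmaier \cite{MS}. Second, the signal is a rational function of any finite number of these variables. Its denominator depends only on the medium and is irreducible, so no source can cancel it. This gives one diagonal block of a Green matrix. The argument contains a proof of the known fact that principal minors determine a symmetric matrix up to signs \cite{ES}. Third, we prove that a single block, even of size one, determines $\Omega$ and $\rho$. Here we combine the domains of influence of the boundary control method \cite{BK,KKL} with Schiffer's argument for obstacles (see \cite{LP}), which we apply to wave fronts at frequency zero.

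\section{Preliminary properties}

Fix a system, and extend $F$ by zero to $t>T$. Elements of $H^1_0(\Omega)$ are extended by zero to $\R^d$. We put
$$\cE(u,v)=\int_\Omega(a\nabla u\cdot\nabla v+quv)\,dx,\qquad v_n(r)=\int_Yv(r\theta)\phi_n(\theta)\,d\theta\quad(r>R),$$
and we write $\cE_0$ for the same form integrated over $\Omega_0$. On each sphere of radius $r>R$ the energy density controls $\mu_1r^{-2}|v|^2$ in the mean. Together with the Poincar\'e inequality in the unit ball, this gives
\begin{equation}\label{hardy}
\int_\Omega\frac{|v|^2}{1+r^2}\,dx\le C\cE(v,\bar v),\qquad\|v\|_{H^1(\Omega_0)}^2\le C\cE_0(v,\bar v),\qquad v\in H_0^1(\Omega).
\end{equation}
The one-dimensional trace inequality on $(R,1)$, applied to each mode, gives
\begin{equation}\label{trace}
\sum_n\nu_n|v_n(1)|^2\le C\|v\|^2_{H^1(\Omega_0)}.
\end{equation}
We will freely use that $\nu_n\ge cn^{1/(d-1)}$, and that $\phi_n$ is bounded by a power of $\nu_n$ on compact subsets of $Y$.

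Let $A\ge0$ be the self-adjoint operator in $L^2(\Omega;\rho\,dx)$ associated with $\cE$ on $H_0^1(\Omega)$. For $\lambda\in\C\setminus(-\infty,0]$, let $\cR(\lambda):H^{-1}(\Omega)\to H_0^1(\Omega)$ be the inverse of $\cA+\lambda\rho$. The solution of \eqref{eq1} is
$$u(t)=\int_0^t(t-s)^{\alpha-1}E_{\alpha,\alpha}(-(t-s)^\alpha A)\rho^{-1}F(s)\,ds,\quad t>0,$$
where $E_{\alpha,\alpha}$ is the Mittag-Leffler function. Its Laplace transform is $\hat u(p)=\cR(p^\alpha)\hat F(p)$, and $\hat F$ is entire with values in $L^2(\Omega_0)$.

\begin{lemma}\label{l1}
Let $B$ be a closed ball in $\cC$ and let $\eta\in(0,\pi)$. There are $C,c>0$ such that
\begin{equation}\label{decay}
\sup_B|\cR(\lambda)f|\le Ce^{-c\sqrt{|\lambda|}}\|f\|_{L^2},\quad f\in L^2(\Omega_0),\ |\arg\lambda|\le\pi-\eta.
\end{equation}
For $x_0\in\cC$, the function $u(x_0,\cdot)$ is bounded, is analytic on $(T-\delta,\infty)$, and has Laplace transform $[\cR(p^\alpha)\hat F(p)](x_0)$.
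\end{lemma}

\begin{proof}
Take $0\le\chi\in C_c^\infty(\cC)$ equal to $1$ near $B$. Put $v=\cR(\lambda)f$ and $z=e^{c'\sqrt{|\lambda|}\chi}v$, and test the equation of $v$ against $e^{2c'\sqrt{|\lambda|}\chi}\bar v$. In the sector, $|\cE(z,\bar z)+\lambda\int\rho|z|^2|$ is comparable to $\cE(z,\bar z)+|\lambda|\|z\|^2$, and this quantity absorbs the terms containing $\nabla\chi$ when $c'$ is small. Thus $\cE(z,\bar z)\le C|\int f\bar z|$, and \eqref{hardy} bounds $z$ in $L^2$ near $B$ by $C\|f\|$. Interior elliptic estimates lose only a power of $1+|\lambda|$, which proves \eqref{decay}.

It follows that $u(t)=\int_0^tK(t-s)F(s)\,ds$ on $B$, where
$$K(t)=\frac1{2\pi i}\int_{\{\arg p=\pm3\pi/4\}}e^{pt}\cR(p^\alpha)\,dp:\ L^2(\Omega_0)\to C(B)$$
is bounded and holomorphic for $|\arg t|<\pi/4$. This gives the other claims.
\end{proof}

Fix a sensor $x_0=r_0\theta_0$ and put $\psi_n=\phi_n(\theta_0)$. Define $e_n\in H^{-1}(\Omega)$ by $\langle e_n,v\rangle=v_n(r_0)$. For $\lambda>0$ and $f\in L^2(\Omega_0)$ we introduce
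\begin{equation}\label{Gbh}
G_{nm}=\langle e_n,\cR(\lambda)e_m\rangle,\qquad b_n=[\cR(\lambda)e_n](x_0),\qquad h_n=\langle e_n,\cR(\lambda)f\rangle.
\end{equation}
These quantities are analytic in $\lambda$, and the matrix $G$ is real and symmetric. The \emph{graph of the medium} has vertex set $\N$, with an edge between $n\ne m$ when $G_{nm}$ does not vanish identically in $\lambda$.

The decaying solutions of $(\cA+\lambda)v=0$ in $\cC$ are the superpositions of the functions $k_n\phi_n$, where
$$k_n(r)=r^{1-d/2}K_{\nu_n}(\sqrt\lambda r)/K_{\nu_n}(\sqrt\lambda)$$
and $K_\nu$ is the modified Bessel function. Since $x^\nu K_\nu(x)$ and $e^xK_\nu(x)$ decrease,
$$0<\kappa_n:=k_n(r_0)\le\min\big(r_0^{-\nu_n},e^{-\sqrt\lambda(r_0-1)}\big).$$
In particular
\begin{equation}\label{h}
h_n=O(r_0^{-\nu_n}),\qquad\cR(\lambda)f=\sum_nh_n\kappa_n^{-1}k_n\phi_n\quad\text{in }\cC.
\end{equation}
Let $M$ be the matrix defined like $G$, with $r_0$ replaced by $1$. By \eqref{hardy} and \eqref{trace}, it is a non-negative operator on $\ell^2$, bounded uniformly in $\lambda>0$. Let $\cR_\cC(\lambda)$ be the Dirichlet resolvent of $\cC$. It does not depend on the medium and it acts on each mode separately. For $v\in L^2(\cC)$, or $v=e_m$, we have
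\begin{equation}\label{krein}
\cR(\lambda)v=\cR_\cC(\lambda)v+\sum_{n,m}M_{nm}\langle v,k_m\phi_m\rangle k_n\phi_n\quad\text{in }\cC.
\end{equation}
Indeed, $\cR(\lambda)v-\cR_\cC(\lambda)v$ is a decaying solution in $\cC$, and its trace on $\{r=1\}$ is computed from the symmetry of $\cR(\lambda)$. Consequently,
\begin{equation}\label{G}
G_{nm}=g_n\delta_{nm}+\kappa_n\kappa_mM_{nm},\qquad b=G\psi,\qquad g_n\ge\frac c{\nu_n+\sqrt\lambda}.
\end{equation}
Here $g_n=\langle e_n,\cR_\cC(\lambda)e_n\rangle$ is the supremum of $v_n(r_0)^2/(\cE(v,v)+\lambda\|v\|^2)$ over real $v\in H_0^1(\cC)$. Its lower bound follows by taking for $v$ the product of $\phi_n$ and a hat function of width comparable to $(\nu_n+\sqrt\lambda)^{-1}$.

\begin{lemma}\label{l2}
No $b_n$ vanishes identically in $\lambda$. Moreover, fix $\lambda>0$ and let $\xi$ be a sequence bounded by a power of $\nu_n$. If $(G\xi)_n=O(r_0^{-\nu_n})$, then $\xi\in\ell^2$. If $G\xi=0$, then $\xi=0$.
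\end{lemma}

\begin{proof}
By \eqref{G}, $(G\xi)_n=g_n\xi_n+O(\kappa_n)$ uniformly in $n$ and $\lambda$. The first claim follows by taking $\xi=\psi$ and $\lambda\to\infty$, and the second by letting $n\to\infty$. If $G\xi=0$, then $\xi\in\ell^2$ and $0=G\xi\cdot\bar\xi\ge\sum g_n|\xi_n|^2$.
\end{proof}

Let $\tau(x)$ be the distance from $x\in\Omega$ to $\cC$ for the metric $\rho a^{-1}$, measured along paths in $\Omega$, and let $U(s)=\{x\in\Omega:\tau(x)<s\}$. The function $\tau$ is locally Lipschitz and
\begin{equation}\label{eik}
a\nabla\tau\cdot\nabla\tau=\rho\quad\text{a.e. in }\Omega_0.
\end{equation}

\begin{lemma}\label{l3}
For $s>0$, the functions $\cos(t\sqrt A)v$, with $|t|<s$ and $v\in L^2(\cC)$, span a dense subspace of $L^2(U(s))$. In particular, if $f\in L^2(\Omega)$ and $\cR(\lambda)f=0$ in $\cC$ for all $\lambda$ in an interval, then $f=0$.
\end{lemma}

\begin{proof}
These functions belong to $L^2(U(s))$ by finite speed of propagation. This needs no regularity of $\partial\Omega$, because bounded Lipschitz functions of $\tau$ are multipliers of $H^1_0(\Omega)$; see \cite{S}.

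For the density we use Tataru's theorem \cite{T,LL} in the following form: an $H^1_{loc}$ solution of $\rho\partial_t^2w+\cA w=0$ in $\Omega\times(-s,s)$ which vanishes in $\cC\times(-s,s)$ vanishes where $\tau(x)+|t|<s$. This is an interior statement, valid for smooth $a,\rho$ and bounded $q$, all independent of time. If $z\in L^2(U(s))$ is orthogonal to the span, then $\cos(t\sqrt A)z$ vanishes in $\cC\times(-s,s)$. Applying the theorem to its mollifications in time, we get $z=0$.

Under the last hypothesis, the uniqueness of Stieltjes transforms shows that $\rho^{-1}f$ is orthogonal to all the $\cos(t\sqrt A)v$. Since the sets $U(s)$ exhaust $\Omega$, we get $f=0$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

We first separate the powers $\lambda^{\nu_n}$ from one another. For $\epsilon_0>0$, let $\cB$ be the set of pairs $(\lambda,w)\in\C\times\C^\N$ with $|\lambda|<\epsilon_0$ and
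$$\sup_n|w_n|\epsilon_0^{-\nu_n}<1,\qquad\lim_{n\to\infty}w_n\epsilon_0^{-\nu_n}=0.$$
This is the unit ball of a Banach space in which finitely supported sequences are dense. A holomorphic function on $\cB$ is therefore determined by its Taylor coefficients at the origin. For $0<\lambda<\epsilon_0$ we put $w^\lambda=(\lambda^{\nu_n})_n$, so that $(\lambda,w^\lambda)\in\cB$. A subscript $S$ denotes restriction to the indices in $S$.

\begin{lemma}\label{l4}
For small $\epsilon_0$ there is a function $\Phi(\lambda,w;f)$, holomorphic on $\cB$, linear in $f\in L^2(\Omega_0)$ and bounded by $C\|f\|$, with the following properties for $0<\lambda<\epsilon_0$.
\begin{enumerate}
\item[(a)] $\Phi(\lambda,w^\lambda;f)=[\cR(\lambda)f](x_0)$.
\item[(b)] There are non-constant M\"obius functions $z_n=z_n(w_n)$, independent of the medium and of $f$, such that, if $w=w^\lambda$ outside a finite set $S$,
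\begin{equation}\label{rat}
\Phi(\lambda,w;f)=\Phi(\lambda,w^\lambda;f)-b_S\cdot(G_S+\diag z_S)^{-1}h_S
\end{equation}
as meromorphic functions of $w_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
$$P_\nu(\zeta)=\sum_{j\ge0}\frac{(\zeta/4)^j}{j!\,(1+\nu)\cdots(j+\nu)},\qquad c_n=4^{-\nu_n}\frac{\Gamma(1-\nu_n)}{\Gamma(1+\nu_n)},$$
$$y_n(r)=r^{1-d/2}\big(r^{-\nu_n}P_{-\nu_n}(\lambda r^2)-c_nw_nr^{\nu_n}P_{\nu_n}(\lambda r^2)\big).$$
For every $w_n$, the function $y_n\phi_n$ solves $(\cA+\lambda)v=0$ in $\cC$. For $w_n=\lambda^{\nu_n}$, $y_n$ is a multiple of $k_n$, because $K_\nu$ is a multiple of $I_{-\nu}-I_\nu$.

Among the numbers $|1-\nu_n|,\dots,|j-\nu_n|$, at most one is smaller than $1/2$. In that case $\nu_n<j+1$, and this number is at least $C^{-1}e^{-C(j+1)}$ by \eqref{NR}. Hence their product is at least $C_1^{-j}$, and the functions $P_{\pm\nu_n}$ are bounded on the unit disc uniformly in $n$. The reflection formula for $\Gamma$ and \eqref{NR} also give $|c_n|\le C_1^{\nu_n}$. With $\nu_n'=\nu_n+d/2-1$, it follows that
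\begin{equation}\label{yn}
y_n(r)=r^{-\nu_n'}(1+o(1)),\qquad y_n'(r)=-\nu_n'r^{-\nu_n'-1}(1+o(1))
\end{equation}
as $\epsilon_0\to0$, uniformly for $n\in\N$, $1\le r\le r_0$ and $(\lambda,w)\in\cB$.

Let $\mathcal V$ be the space of restrictions to $\Omega_0$ of elements of $H_0^1(\Omega)$. It is closed in $H^1(\Omega_0)$, as one sees by reflection across $\{r=1\}$. We look for $v\in\mathcal V$ such that
$$\cE_0(v,\zeta)+\lambda\int_{\Omega_0}\rho v\zeta\,dx-\sum_n\frac{y_n'(1)}{y_n(1)}v_n(1)\zeta_n(1)=\int_{\Omega_0}f\zeta\,dx,\quad\zeta\in\mathcal V.$$
By \eqref{hardy}, \eqref{trace} and \eqref{yn}, this form is uniformly bounded and coercive on $\cB$ when $\epsilon_0$ is small, and it is holomorphic in $(\lambda,w)$. So $v$ exists, is unique, and is bounded and holomorphic on $\cB$. We define
$$\Phi(\lambda,w;f)=\sum_nv_n(1)\frac{y_n(r_0)}{y_n(1)}\psi_n.$$
The series converges uniformly by \eqref{yn}.

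Now let $w=w^\lambda$ outside $S$. Extend $v$ continuously to $\Omega$, taking $v_n$ proportional to $y_n$ on $[1,r_0]$ and to $k_n$ on $[r_0,\infty)$. Then $v\in H_0^1(\Omega)$, and integration by parts in each mode gives
$$(\cA+\lambda\rho)v=f-\sum_{n\in S}t_nv_n(r_0)e_n,\qquad t_n=r_0^{d-1}\Big(\frac{k_n'}{k_n}-\frac{y_n'}{y_n}\Big)(r_0).$$
For $S=\emptyset$ this is (a). In general we apply $\cR(\lambda)$ and obtain
$$(I+G_S\diag t_S)v_S(r_0)=h_S,\qquad v(x_0)=[\cR(\lambda)f](x_0)-\sum_{n\in S}t_nv_n(r_0)b_n.$$
This is \eqref{rat} with $z_n=1/t_n$. Finally, $t_n$ is a non-constant M\"obius function of $w_n$, since the two solutions which compose $y_n$ are linearly independent.
\end{proof}

From now on we write $\Phi(p,\lambda,w)=\Phi(\lambda,w;\hat F(p))$. Let $\Phi_{k,l,\mm}$ be its Taylor coefficient of $p^k\lambda^lw^\mm$, where $\mm$ is a finitely supported multi-index, and let $\Phi_\mm(p,\lambda)$ be its coefficient of $w^\mm$. Then
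\begin{equation}\label{exp}
\hat u(x_0,p)\sim\sum_{k,l,\mm}\Phi_{k,l,\mm}\,p^{k+\alpha(l+\mm\cdot\nu)},\quad p\to0^+.
\end{equation}
Indeed, by the Cauchy estimates, replacing $w_n^\lambda$ by $0$ for all $n>n_1$ changes $\Phi$ by $O(\lambda^{\nu_{n_1+1}})$, and what remains is a convergent power series in finitely many variables.

\begin{lemma}\label{l5}
Suppose that two systems with the same order $\alpha$ have the same signal at $x_0$. Then, for small $p>0$, $(\Phi_1-\Phi_2)(p,p^\alpha,w)$ does not depend on $w$. If $\alpha$ is irrational, $(\Phi_1-\Phi_2)(p,\lambda,w)$ does not depend on $(\lambda,w)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l1}, $(u_1-u_2)(x_0,t)=0$ for $t>T-\delta$. So $(\hat u_1-\hat u_2)(x_0,\cdot)$ is entire, and its expansion contains only integer powers of $p$. If $\alpha\notin\K$, the exponents in \eqref{exp} are pairwise distinct by \eqref{NR}, and they are integers only for $l=0$, $\mm=0$. All the other Taylor coefficients of $\Phi_1-\Phi_2$ therefore vanish. If $\alpha\in\Q$, exponents with different $\mm$ are different modulo $\Q$. Hence the convergent Puiseux series $(\Phi_{1,\mm}-\Phi_{2,\mm})(p,p^\alpha)$ vanishes for each $\mm\ne0$.
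\end{proof}

We now prove the theorem in three steps.

\textbf{Step 1.} We prove (i). Apply Lemma \ref{l5} to the given system and to the same system with zero source. Formula \eqref{rat} with $S=\{n\}$ gives $b_nh_n=0$ for $\lambda=p^\alpha$, $f=\hat F(p)$ and small $p>0$. By Lemma \ref{l2} and analyticity, every $h_n$ vanishes for all $p>0$. Then $u=0$ in $\cC\times(0,\infty)$ by \eqref{h}. If $\alpha$ is irrational, the same argument applies with $\lambda$ independent of $p$, and it gives $\cR(\lambda)\hat F(p)=0$ in $\cC$. By Lemma \ref{l3}, $\hat F=0$.

\textbf{Step 2.} We prove (ii) when one of the orders, say $\alpha_1$, is rational. As in Lemma \ref{l5}, the expansions \eqref{exp} of the two systems have the same terms with non-integer exponents. Since the signals are not zero, for each $j$ there are $n$ and a small $p>0$ such that $b_{j,n}h_{j,n}\ne0$. By \eqref{rat}, with the other coordinates of $w$ fixed as in that formula,
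\begin{equation}\label{inj}
w_n\mapsto\Phi_j(p,p^{\alpha_j},w)\quad\text{is injective.}
\end{equation}
In particular each expansion has a non-zero term with $\mm\ne0$. These remarks do not use the rationality of $\alpha_1$.

For $j=1$ the exponent of such a term lies in $\K\setminus\Q$. It cannot occur for an order outside $\K$, so $\alpha_2$ is rational too. Write $\alpha_1/\alpha_2=i_1/i_2$ in lowest terms. If $\mm\neq0$ and $\Phi_{1,\mm}(p,p^{\alpha_1})\not\equiv0$, comparison of the exponents modulo $\Q$ gives $\alpha_1\mm=\alpha_2\mm'$ for some multi-index $\mm'$. Thus $i_2$ divides all the entries of $\mm$. Therefore $\Phi_1(p,p^{\alpha_1},w)$ is invariant under $w_n\mapsto e^{2\pi i/i_2}w_n$, and \eqref{inj} forces $i_2=1$. By symmetry $i_1=1$.

\textbf{Step 3.} We prove (ii) when $\alpha_1,\alpha_2\notin\K$. We use the following consequence of the Phragm\'en--Lindel\"of principle:
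\begin{enumerate}
\item[(P)] a bounded holomorphic function on a right half-plane which decays faster than every exponential along the real axis is zero.
\end{enumerate}
Put $H_j(\lambda,p)=[\cR_j(\lambda)\hat F_j(p)](x_0)$. As $\lambda\to0^+$ we have $H_j\sim\sum_\xi c_{j,\xi}(p)\lambda^\xi$, where $\xi$ runs over the numbers $l+\mm\cdot\nu$ and the $c_{j,\xi}$ are entire. We set $c_{j,\xi}=0$ for other $\xi$.

The two expansions \eqref{exp} share a non-integer exponent, so $\alpha_2=\beta+\gamma\alpha_1$ with $\beta,\gamma\in\K$ and $\gamma>0$. Since $\alpha_1\notin\K$, an equality $k+\alpha_1\xi=k'+\alpha_2\xi'$ of exponents is equivalent to $\xi=\gamma\xi'$, $k=k'+\beta\xi'$. Hence, for $\xi>0$,
\begin{equation}\label{cxi}
c_{1,\gamma\xi}(p)=p^{\beta\xi}c_{2,\xi}(p),\qquad\text{and }\ \beta\xi\in\mathbb Z\ \text{ whenever }c_{2,\xi}\ne0.
\end{equation}
Fix $p>0$ such that neither $H_j(\cdot,p)$ is identically zero. By Lemma \ref{l4}, the difference $H_1(\lambda,p)-H_2(p^\beta\lambda^\gamma,p)$ extends to a bounded holomorphic function of $-\log\lambda$ on a right half-plane. By \eqref{cxi} and (P), it is constant. The constant is zero by \eqref{decay}, as we see by letting $\lambda\to+\infty$.

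If $\gamma>1$, then $|H_1(\lambda,p)|\le Ce^{-c\lambda^{\gamma/2}}$ for $\lambda>0$. Since $H_1$ is bounded for $|\arg\lambda|\le\pi-\eta$, (P) in the variable $\lambda^{\pi/(2\pi-2\eta)}$, with $\eta$ small, gives $H_1(\cdot,p)=0$. This is a contradiction. By symmetry $\gamma=1$, and so $|\beta|=|\alpha_2-\alpha_1|<1$.

Suppose that $\beta\ne0$. By \eqref{cxi}, the function $H_2(e^\zeta,p)$ has period $2\pi i|\beta|$ on a left half-plane. By analytic continuation, $H_2(\cdot,p)$ takes the same values on the two rays $\arg\lambda=\pm\pi|\beta|$. So it is a holomorphic function of $\lambda^{1/|\beta|}\in\C\setminus\{0\}$. By \eqref{decay} this function is bounded and tends to zero at infinity, hence it is zero. This contradiction gives $\alpha_1=\alpha_2$. \qed

\section{Proof of Theorem \ref{t2}}

The unknown source is removed by the following algebraic lemma.

\begin{lemma}\label{l6}
Let $S$ be a finite set, let $G,G'$ be real symmetric matrices indexed by $S$, and let $b,h,b',h'\in\R^S$. Assume that the graph of the non-zero off-diagonal entries of $G$ is connected, that $b_nh_n\ne0$ for some $n$, and that
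$$b\cdot(G+\diag z)^{-1}h=b'\cdot(G'+\diag z)^{-1}h'$$
as rational functions of $z$. Then there is a diagonal matrix $\sigma$ with entries $\pm1$ such that
\begin{equation}\label{alg}
G'=\sigma G\sigma,\qquad(b\cdot\xi)(h\cdot\xi)=(\sigma b'\cdot\xi)(\sigma h'\cdot\xi),\quad\xi\in\R^S.
\end{equation}
\end{lemma}

\begin{proof}
Put $Q=\det(G+\diag z)$ and $P=b\cdot\adj(G+\diag z)h$, and define $Q',P'$ in the same way. The polynomial $Q$ has degree one in each variable, so a factorization of $Q$ splits the variables into two groups. For $n,m$ in different groups, the coefficient of $\prod_{k\ne n,m}z_k$ would give $G_{nn}G_{mm}-G_{nm}^2=G_{nn}G_{mm}$. This contradicts connectedness, so $Q$ is irreducible.

The degree of $P$ is less than $|S|$. Also $P\ne0$, since its coefficient of $\prod_{k\ne n}z_k$ is $b_nh_n$. From $PQ'=P'Q$ we deduce that $Q$ divides $Q'$. Hence $Q=Q'$ and $P=P'$.

For $\xi\in\R^S$ with non-zero entries, put $z_n(\xi)=-(G\xi)_n/\xi_n$, so that $(G+\diag z(\xi))\xi=0$. We claim that the kernel of this matrix has dimension one for almost every $\xi$. The matrix $\diag\xi\,(G+\diag z(\xi))\diag\xi$ is symmetric with zero row sums. By the matrix-tree theorem, its principal cofactors are equal to
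$$\sum_{\mathcal T}\ \prod_{\{n,m\}\in\mathcal T}(-G_{nm}\xi_n\xi_m),$$
where $\mathcal T$ runs over the spanning trees of the graph. Order the vertices so that each one after the first has an earlier neighbour. Exactly one spanning tree has the lexicographically largest degree sequence: it is built by joining each vertex in turn to all its neighbours not yet reached. The monomial of this tree cannot cancel, which proves the claim.

For such $\xi$ we have $\adj(G+\diag z(\xi))=c\,\xi\xi^T$ with $c\ne0$. The diagonal of this adjugate is the gradient of $Q$. Since $Q'=Q$, the matrix $G'+\diag z(\xi)$ is singular and its adjugate has the same diagonal. Being symmetric of rank one, that adjugate equals $c\,(\sigma\xi)(\sigma\xi)^T$ for some matrix of signs $\sigma$. Thus $\sigma\xi$ is in the kernel of $G'+\diag z(\xi)$, that is, $\sigma G'\sigma\xi=G\xi$. Moreover $P(z(\xi))=P'(z(\xi))$ is the second identity of \eqref{alg} at $\xi$. Some $\sigma$ occurs for a set of $\xi$ of positive measure, and for this $\sigma$ both polynomial identities hold everywhere.
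\end{proof}

By Theorem \ref{t1} the two systems have a common order $\alpha$. We divide the rest of the proof into four steps. The hypothesis $a_1=a_2$, $q_1=q_2$ is used only in the last one.

\textbf{Step 1.} We extract the information contained in one signal. Let the signals coincide at the sensor $x_0$, and evaluate \eqref{Gbh} at $\lambda=p^\alpha$, $f=\hat F_j(p)$. Since the first system radiates, we can fix $n_0$ such that $h_{1,n_0}$ is not identically zero in $p$. Let $N$ be the connected component of $n_0$ in the graph of the first medium. Take $p>0$ small, and outside the countable set where one of the functions $G_{j,nm}$, $b_{j,n}$, $h_{j,n}$ has an isolated zero.

By Lemma \ref{l5} and \eqref{rat}, Lemma \ref{l6} applies on every finite connected set $S\subset N$ containing $n_0$. If we normalize $\sigma_{n_0}=1$, the signs are determined along the edges of the graph, so they do not depend on $S$. We obtain $\sigma\in\{\pm1\}^N$ such that
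\begin{equation}\label{sig}
G_{2,N}=\sigma G_{1,N}\sigma,\qquad(b_{1,N}\cdot\xi)(h_{1,N}\cdot\xi)=(\sigma b_{2,N}\cdot\xi)(\sigma h_{2,N}\cdot\xi)
\end{equation}
for all finitely supported $\xi$. In particular $N$ is connected for the second medium, and $h_{2,n_0}\ne0$. Exchanging the two systems, we see that $N$ is a connected component for both media.

It follows from \eqref{G} that $\sigma b_{2,N}=\sigma G_{2,N}\psi_N=G_{1,N}\sigma\psi_N$. A non-zero product of two linear forms determines its factors up to order and scaling. Thus $G_{1,N}\sigma\psi_N$ is a non-zero multiple of $b_{1,N}=G_{1,N}\psi_N$ or of $h_{1,N}$. In the first case Lemma \ref{l2} shows that $\sigma\psi_N$ is a multiple of $\psi_N$, and so $\sigma\equiv1$ because no $\psi_n$ vanishes. We have proved that either $G_{1,N}=G_{2,N}$ at $\lambda=p^\alpha$, or
\begin{equation}\label{bad}
G_{1,N}\sigma\psi_N=c\,h_{1,N}\quad\text{for some }c\ne0\text{ and some non-constant }\sigma\in\{\pm1\}^N.
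\end{equation}

\textbf{Step 2.} We exclude \eqref{bad}. Call a sensor \emph{exceptional} if \eqref{bad} holds for all small $p>0$ outside a countable set. This notion involves only the first system.

Suppose that $r_0\theta_1$ and $r_0\theta_2$ are both exceptional. Then $|N|\ge2$. Taking a common value of $p$ and using Lemma \ref{l2}, we find that $|\phi_n(\theta_1)/\phi_n(\theta_2)|$ is constant on $N$. So \eqref{indep} fails. Therefore one of any two independent sensors is not exceptional. Also, once one exceptional direction $\theta_1$ is fixed, all the others lie in the zero sets of $\phi_n(\theta_1)\phi_m\pm\phi_m(\theta_1)\phi_n$, with $n\ne m$ in $N$. Hence the exceptional directions form a null set.

Under either hypothesis of the theorem, the signals thus coincide at a sensor which is not exceptional. Then $G_{1,N}=G_{2,N}$ for uncountably many $\lambda$. By analyticity,
\begin{equation}\label{block}
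G_{1,N}(\lambda)=G_{2,N}(\lambda),\qquad G_{j,nm}(\lambda)=0\quad(n\in N,\ m\notin N),\qquad\lambda>0.
\end{equation}

\textbf{Step 3.} We construct an operator which intertwines the two media and their travel times. Let $\Pi$ be the orthogonal projection of $L^2(\cC)$ on the modes with indices in $N$. By \eqref{krein}, \eqref{G} and \eqref{block}, the operators $1_\cC(A_j+\lambda)^{-1}1_\cC$ commute with $\Pi$ and coincide on its range. By the uniqueness of Stieltjes transforms, the same holds for $1_\cC g(A_j)1_\cC$, for every bounded Borel function $g$.

Let $\mathcal H_j\subset L^2(\Omega_j;\rho_jdx)$ be the closed span of the vectors $g(A_j)\Pi v$, $v\in L^2(\cC)$. The scalar products of these vectors do not depend on $j$, and the vectors $g(A_j)(I-\Pi)v$ are orthogonal to $\mathcal H_j$. So there is a partial isometry $W$, unitary from $\mathcal H_1$ to $\mathcal H_2$ and zero on $\mathcal H_1^\perp$, such that
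\begin{equation}\label{W}
Wg(A_1)v=g(A_2)\Pi v,\qquad W^*g(A_2)v=g(A_1)\Pi v,\qquad v\in L^2(\cC).
\end{equation}
It satisfies $Wg(A_1)=g(A_2)W$. Hence $W$ and $W^*$ act between the spaces $H_0^1(\Omega_j)=D(A_j^{1/2})$ and do not increase the energy. Using also \eqref{W} with $g=1$, we get
\begin{equation}\label{W2}
\cE_2(Wv,v')=\cE_1(v,W^*v'),\qquad(Wv)|_\cC=\Pi(v|_\cC),\qquad(W^*v')|_\cC=\Pi(v'|_\cC).
\end{equation}
By \eqref{W} and Lemma \ref{l3}, for every $s>0$,
\begin{equation}\label{W3}
WL^2(U_1(s))\subset L^2(U_2(s)),\qquad W^*L^2(U_2(s))\subset L^2(U_1(s)).
\end{equation}

Fix $s>0$ and write $U_j=U_j(s)$. Let $X_j$ be the completion of $C_c^\infty(U_j)$ for the energy norm. By \eqref{hardy}, it is continuously embedded in $H^1_{loc}(\R^d)$. If $v\in C_c^\infty(U_1)$, then $v$ is supported in $U_1(s')$ for some $s'<s$. By \eqref{W3}, the function $Wv\in H_0^1(\Omega_2)$ is unchanged when multiplied by $\chi(\tau_2)$, where $\chi$ is Lipschitz, equal to $1$ on $[0,s']$ and supported in $[0,s)$. Hence $Wv\in H^1_0(U_2)\subset X_2$. The same argument applies to $W^*$. Therefore $W$ and $W^*$ extend to contractions between $X_1$ and $X_2$, for which \eqref{W2} remains true.

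\textbf{Step 4.} We prove that the wave fronts of the two media coincide. Let $f=\chi(r)\phi_{n_0}(\theta)$, with $0\le\chi\in C_c^\infty(2,3)$ and $\chi\neq0$. Let $v_j\in X_j$ be the real function defined by
$$\cE_j(v_j,\zeta)=\int f\zeta\,dx,\quad\zeta\in X_j.$$
Since $\Pi f=f$, \eqref{W2} gives $\cE_2(Wv_1,\zeta)=\int fW^*\zeta=\int f\zeta$ for $\zeta\in X_2$. Thus $v_2=Wv_1$, and similarly $v_1=W^*v_2$. In $\cC$ we get $v_2=\Pi v_1$ and $v_1=\Pi v_2$, so $v_1=v_2$ there.

Let $O$ be the component of $U_1\cap U_2$ which contains $\cC$. The equations of $v_1$ and $v_2$ do not contain the weights, so $\cA(v_1-v_2)=0$ in $O$. By elliptic unique continuation, $v_1=v_2$ in $O$.

We claim that $1_Ov_1\in X_1$. Choose real $v_j^k\in C_c^\infty(U_j)$ converging to $v_j$ in $X_j$. The functions
$$1_O\Big(\min\big((v_1^k)^+,(v_2^k)^+\big)-\min\big((v_1^k)^-,(v_2^k)^-\big)\Big)$$
are Lipschitz with compact support in $O$. They are bounded in $X_1$ and converge to $1_Ov_1$ in $L^2_{loc}$. The claim follows by weak compactness.

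The function $\zeta=v_1-1_Ov_1\in X_1$ vanishes in $O$ and equals $v_1$ elsewhere. Gradients of Sobolev functions agree almost everywhere on a set where the functions agree. Hence
$$\cE_1(\zeta,\zeta)=\cE_1(v_1,\zeta)=\int f\zeta\,dx=0,$$
and $v_1=0$ almost everywhere outside $O$.

Suppose that the open set $U_1\setminus\overline O$ is not empty. It is contained in the connected set $U_1\cap\{r<2\}$, where $\cA v_1=0$. So $v_1$ vanishes on the latter set. The coefficient $y(r)$ of $\phi_{n_0}$ in $v_1$ then satisfies
$$-(r^{d-1}y')'+\mu_{n_0}r^{d-3}y=r^{d-1}\chi,\quad r>1,\qquad y=0\ \text{ on }(1,2).$$
As $v_1$ has finite energy, $y$ is a multiple of $r^{1-d/2-\nu_{n_0}}$ for $r>3$. Multiplying the equation by this power and integrating by parts, we obtain $\int\chi(r)r^{d/2-\nu_{n_0}}dr=0$, which is false.

Thus $U_1(s)\subset\overline{U_2(s)}$ for every $s>0$, and the indices can be exchanged. Taking the union over $s$ gives $\overline{\Omega_1}=\overline{\Omega_2}$, hence $\Omega_1=\Omega_2$. The same inclusions and the continuity of the $\tau_j$ give $\tau_1=\tau_2$. By \eqref{eik}, $\rho_1=\rho_2$. Finally, if $\alpha$ is irrational, Theorem \ref{t1}(i) applied to $u_1-u_2$ gives $F_1=F_2$. \qed

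\begin{proof}[Proof of Corollary \ref{c1}]
We have $u_j=\cos(t\sqrt{A_j})f_j$, and $f_j$ is in the domain of every power of $A_j$. So $u_j$ is bounded at the sensors, where its Laplace transform is $p\,\cR_j(p^2)\rho_jf_j$. Therefore the two systems with $\alpha=1$ and $F_j=1_{(0,T-\delta)}(t)\rho_jf_j$ have the same signals. By Step 1 of Section 3 and Lemma \ref{l3}, a source of this form has zero signal only if its spatial factor is zero. Hence the first system radiates, and Theorem \ref{t2} gives $\Omega_1=\Omega_2$ and $\rho_1=\rho_2$. The same remark, applied to $F_1-F_2$, gives $f_1=f_2$.
\end{proof}

\section{Proof of Theorem \ref{t3}}

\textbf{Step 1.} We show that the graph of a medium with a mixing shell is connected. Fix $R_1\in(R_0,R)$ and a smooth function $\chi(r)$ equal to $0$ near $[0,R_0]$ and to $1$ on $[R_1,\infty)$. Put
$$y_n(r)=(rr_0)^{1-d/2}I_{\nu_n}\big(\sqrt\lambda\min(r,r_0)\big)K_{\nu_n}\big(\sqrt\lambda\max(r,r_0)\big),\qquad v^n=\chi y_n\phi_n.$$
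Then $(\cA+\lambda\rho)v^n=e_n+f^n$, where $f^n=\omega1_{\{r<R\}}v^n-[\Delta,\chi](y_n\phi_n)$. The last term is a radial function times $\phi_n$, supported in $\{r\le R_1\}$. For $n\ne1$, orthogonality of the modes gives
$$G_{1n}=-\int_{\{r<R\}}\omega v^1v^n\,dx+\int f^n\,\cR(\lambda)f^1\,dx.$$
For fixed $n$ and $\lambda\to+\infty$ we have, uniformly on $[R_0,R]$,
$$y_n(r)=\frac{(rr_0)^{(1-d)/2}}{2\sqrt\lambda}e^{-\sqrt\lambda(r_0-r)}(1+o(1)),\qquad y_n'=O(\sqrt\lambda\,y_n).$$
Let $J=\int_{\{r<R\}}|v^1|^2dx$. Since $R_1<R$, both $\|f^1\|^2$ and $\|f^n\|^2$ are $O(J)$. The norm of $\cR(\lambda)$ on $L^2$ is $O(1/\lambda)$. Hence $G_{1n}/J\to-\int_Y\omega\phi_1\phi_n\,d\theta$, which is not zero by \eqref{mix}. So every vertex is joined to the vertex $1$.

\textbf{Step 2.} We show that $G_1=G_2$. The orders are equal by Theorem \ref{t1}, and Step 1 of Section 4 applies with $N=\N$. If \eqref{bad} held, \eqref{h} and Lemma \ref{l2} would give $\psi\in\ell^2$. But $\zeta(\theta_0)=\sum_n\psi_n\int_Y\zeta\phi_n$ for $\zeta\in C_c^\infty(Y)$, and evaluation at a point is not bounded on $L^2(Y)$. So $G_1=G_2$ for uncountably many $\lambda$, hence for all $\lambda>0$.

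\textbf{Step 3.} We recover the Dirichlet-to-Neumann maps of $D$. Let $\lambda>0$. By \eqref{krein} and \eqref{G}, $\cR_1(\lambda)f=\cR_2(\lambda)f$ in $\cC$ for $f\in L^2(\cC)$. By unique continuation this equality extends to $\Omega\setminus\overline D$. By symmetry of the resolvents and a second use of unique continuation, it holds in $\Omega\setminus\overline D$ for all $f\in L^2(\Omega\setminus\overline D)$.

Let $v\in C^\infty(\overline D)$ solve $(\cA_1+\lambda\rho_1)v=0$ in $D$. Extend it to an element of $C_c^\infty(\Omega)$, and put $f=(\cA_1+\lambda\rho_1)v$. Then $\cR_2(\lambda)f\in H^2_{loc}(\Omega)$ solves the homogeneous equation of the second medium in $D$, and equals $v$ outside $D$. So the operators $\cA_j+\lambda\rho_j$ have the same Dirichlet-to-Neumann map on $\partial D$, for every $\lambda>0$.

\textbf{Step 4.} We conclude. On $\overline D$, put $g_j=\rho_ja_j^{-1}$ and $\gamma_j=\rho_j^{1/2}(\det g_j)^{-1/4}$. Then
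$$\rho_j^{-1}\cA_j=\gamma_j^{-1}(-\Delta_{g_j}+Q_j)\gamma_j,\qquad Q_j=\rho_j^{-1}q_j+\gamma_j^{-1}\Delta_{g_j}\gamma_j.$$
Since $g_1=g_2$ and $\gamma_1=\gamma_2$ near $\partial D$, the operators $-\Delta_{g_j}+Q_j+\lambda$ also have the same Dirichlet-to-Neumann maps. We now use the following known theorem \cite{BK,KKL,KKLM}: on a smooth compact connected manifold with boundary, these maps, given for $\lambda$ in an interval, determine the boundary spectral data, and hence the metric and the smooth real potential up to an isometry fixing the boundary.

We obtain $\Psi$ with $g_1=\Psi^*g_2$ and $Q_1=Q_2\circ\Psi$. It preserves the normal geodesics, so it is the identity near $\partial D$, and we extend it by the identity. With $\gamma=(\gamma_2\circ\Psi)/\gamma_1$, extended by $1$, we get the required relation. Finally $u_1-\mathcal Uu_2$ solves \eqref{eq1} in the first medium, with source $F_1-\rho_1\mathcal U(\rho_2^{-1}F_2)$ and zero signal. If $\alpha$ is irrational, this source vanishes by Theorem \ref{t1}(i). \qed

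\section{Proof of Proposition \ref{p1}}

\textbf{Step 1.} We establish a criterion. Let $(Z_i)$ be a countable family of real analytic functions on $\R$, with $Z_i'\ge1$ and $Z_i(0)\ge0$, whose zeros are pairwise distinct. Assume that, for each $t_0>0$, the number of $i$ with $Z_i(t_0)\le l^2$ grows polynomially in $l$. We claim that the numbers $\sqrt{Z_i(t)}$ satisfy \eqref{NR} for almost every $t>0$.

Suppose that a finite relation $\sum k_i\sqrt{Z_i(t)}=k_0$, with non-zero integers $k_i$, holds for uncountably many $t>0$. Then it holds on $(t^*,\infty)$, where $t^*$ is the largest zero of the functions involved. As $t\downarrow t^*$, exactly one term has an unbounded derivative, which is impossible. So the independence in \eqref{NR} holds outside a countable set.

For $l\in\N$, the set $\{t\ge t_0:|\sqrt{Z_i(t)}-l|<e^{-l}\}$ has measure at most $4le^{-l}$, and it is empty unless $Z_i(t_0)\le(l+1)^2$. By the Borel--Cantelli lemma, almost every $t\ge t_0$ belongs to finitely many of these sets. Together with the independence, this gives the inequality in \eqref{NR}.

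Part (ii) follows by taking $Z_n(t)=\mu_n+(d-2)^2/4+t$.

\textbf{Step 2.} We prove (i). In Mercator coordinates, $Y$ is the rectangle $(0,L)\times(0,\beta)$, where $\sinh L=\tan\ell$, with the metric $(ds^2+d\vartheta^2)/\cosh^2s$. For $z\in\R$, let $\Lambda_k(z)$ be the $k$-th Dirichlet eigenvalue of
$$-y''+zy=\Lambda\,y/\cosh^2s\quad\text{on }(0,L).$$
It is simple, hence analytic in $z$, and $\Lambda_k'=\int y^2\big/\int y^2\cosh^{-2}s\ge1$. By separation of variables, the numbers $\nu_n^2$ are the numbers
$$Z_{j,k}(t)=\tfrac14+\Lambda_k(j^2t),\qquad j,k\in\N,\quad t=(\pi/\beta)^2.$$
They satisfy the counting condition, since $\Lambda_k(j^2t)\ge\pi^2k^2/L^2+j^2t$ for $t\ge0$.

The zero of $Z_{j,k}$ is $-m_k/j^2$, where $m_k$ is the $k$-th Dirichlet eigenvalue of $-\partial_s^2+\frac14\cosh^{-2}s$ on $(0,L)$. The function $m_k$ is analytic in $L>0$, and $m_k=\pi^2k^2/L^2+1/4+o(1)$ as $L\to0$. Hence, for $(j,k)\ne(j',k')$, the function
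$$j'^2m_k-j^2m_{k'}=\frac{\pi^2(j'^2k^2-j^2k'^2)}{L^2}+\frac{j'^2-j^2}4+o(1)$$
is not identically zero. So the zeros of the $Z_{j,k}$ are pairwise distinct for all but countably many $L$, and Step 1 applies. \qed

\end{document}
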